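\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ball}{\mathbf{B}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{Helly-type Theorems for the Number of Lattice Points in Intersections of Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\C_1,\dots,\C_{2^d}$ be finite families of convex sets in $\R^d$ such that the members of every colorful selection have at least $k$ common lattice points. We show that the members of some $\C_i$ have at least $2^{-O(d^2)}k$ common lattice points. The number $2^d$ is optimal for every $k$, whereas the Helly number of the known lossless theorem grows with $k$. We also determine the order of the Helly number for keeping $(1-\eps)k$ lattice points, and prove a fractional version for $(d+1)$-tuples.
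\end{abstract}

\maketitle

\section{Introduction}

The lattice counterpart of Helly's Theorem is \textbf{Doignon's Theorem} \cite{Do73}: \emph{the members of a finite family of convex sets in $\R^d$ have a common point in $\Z^d$ as soon as any $2^d$ of them do.}

The \textbf{Quantitative Doignon Theorem} of Aliev, Bassett, De Loera and Louveaux \cite{ABDL17} counts the common points: \emph{for all $d$ and $k$ there is an $h$ such that, if any $h$ members of the family have at least $k$ common lattice points, then so does the whole family.} Its continuous relative is the \textbf{Quantitative Volume Theorem} of B\'ar\'any, Katchalski and Pach \cite{BKP82}: \emph{if any $2d$ members intersect in volume at least $v$, then the whole family intersects in volume at least $c_dv$, where $c_d>0$ depends only on $d$.}

These two results differ in a basic way. The number $2d$ does not depend on $v$, while the best $h$ is of order $k^{(d-1)/(d+1)}$, as shown by Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge \cite{AGPSW17}, improving on \cite{CHZ18}. The volume theorem pays for its Helly number with the factor $c_d$. Does a bounded loss also make the Helly number for lattice points independent of $k$, and if so, what is that number? To our knowledge, no bound independent of $k$ was known.

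In this paper we show that the answer is Doignon's number $2^d$, even in the colorful setting.

\subsection{Ellipsoids and lattice points}

Throughout, $d\ge2$, and $G(X)=|X\cap\Z^d|$ is the number of lattice points in $X$. Families are finite and non-empty, and may have repeated members. ``Any $h$ members'' means any $h$ or fewer. Unless stated otherwise, $k$ is a positive real number.

The volume of a convex body is determined, up to a factor $d^d$, by its largest ellipsoid. Nothing of this kind holds for $G$, since a body without lattice points may contain ellipsoids of arbitrarily large volume. We therefore separate the shape of an ellipsoid from its position. The \emph{weight} of an ellipsoid $\E$ with center $c$ is
\[
w(\E)=G(\E-c).
\]
The weight is invariant under translations, and it equals $G(\E)$ when $c$ is a lattice point. We will control weights by John's Theorem, and centers by Doignon's Theorem.

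\subsection{Main result: few color classes}

A \emph{colorful selection} from some families consists of one member of each.

\begin{theorem}[Colorful Doignon Theorem with Bounded Loss]\label{thm:main}
Let $\C_1,\dots,\C_{2^d}$ be families of convex sets in $\R^d$. Suppose that the members of every colorful selection have at least $k$ common lattice points. Then, for some $i$,
\[
G\Big(\bigcap_{C\in\C_i}C\Big)\ge 2^{-cd^2}k,
\]
where $c$ is an absolute constant.
\end{theorem}

Taking the classes equal gives the monochromatic statement. Already there, $2^d$ cannot be lowered, however large the integer $k$ is. For $v\in\{0,1\}^{d-1}$, put $\rho_v(y)=\sum_{v_i=0}y_i+\sum_{v_i=1}(1-y_i)$, and consider the two convex sets
\[
\big\{(y,t)\in[0,1]^{d-1}\times\R \;:\; \pm t\le (k+1)\rho_v(y)-1\big\}.
\]
These $2^d$ sets have no common lattice point. If we omit one of the two sets belonging to $v$, then the rest share $k$ lattice points with $y=v$.

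The first step of the proof resembles the method by which Dam\'asdi, F\"oldv\'ari and Nasz\'odi \cite{DFN21} obtained a colorful volume theorem with $3d$ classes. They order ellipsoids by height, cut the intersection with a half-space at the lowest ellipsoid of a critical volume, and compare other ellipsoids with the John ellipsoid of the truncated body. What remains is a Helly-type problem for translations. We order ellipsoids of a critical \emph{weight}. One half-space no longer suffices, but we show that $2^d$ half-spaces do, and this reduces each class to a bounded size. A second step then turns counting into a question of emptiness, by passing to a random sublattice.

We do not know whether the factor $2^{-cd^2}$ can be improved to $d^{-cd}$.

\subsection{Small loss and fractional versions}

For a positive integer $k$ and $0\le\eps\le1/2$, let $h(d,k,\eps)$ be the smallest positive integer $h$ with the following property: if any $h$ members of a family of convex sets in $\R^d$ have at least $k$ common lattice points, then the whole family has at least $(1-\eps)k$.

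\begin{theorem}[Doignon Theorem with Small Loss]\label{thm:eps}
Up to factors depending only on $d$, the number $h(d,k,\eps)$ equals
\[
\min\big\{k^{\frac{d-1}{d+1}},\ \eps^{-\frac{d-1}{2}}\big\}.
\]
\end{theorem}

If only a positive fraction of the family is required to intersect, then much smaller tuples suffice.

\begin{theorem}[Fractional Doignon Theorem with Small Loss]\label{thm:frac}
For all $\alpha,\eps\in(0,1)$ there is a $\beta=\beta(d,\alpha,\eps)>0$ such that the following holds for every $k$. If at least $\alpha\binom{n}{d+1}$ of the $(d+1)$-tuples of a family of $n\ge d+1$ convex sets in $\R^d$ have at least $k$ common lattice points, then at least $\beta n$ members have at least $(1-\eps)k$ common lattice points.
\end{theorem}

For an integer $k$ and $\eps<1/k$, no point is lost. Hence \emph{the fractional Helly number for containing $k$ lattice points is $d+1$ for every $k$.} It cannot be smaller, as is seen by taking thin slabs around hyperplanes in general position and dilating the configuration.

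\subsection{Earlier results and a version with more sets}

The lossless colorful theorem is due to De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS17b}. It needs $h(d,k,0)$ classes, a number that grows with $k$. Dillon \cite{Di21} obtained Helly numbers independent of $k$ when the lattice points are required to form an axis-parallel box. For volume, Ivanov \cite{Iv26} recently proved the colorful theorem with the optimal $2d$ classes.

Theorem~\ref{thm:eps} joins two known results. The case $\eps=0$ is the theorem of \cite{AGPSW17}, which we use, and $\eps^{-(d-1)/2}$ is the order of the corresponding Helly number for volume \cite{DLRS17a}. Our proof discards half-spaces one at a time, as Reisner, Sch\"utt and Werner \cite{RSW01} did for the volume of polytopes.

For $k=1$, Theorem~\ref{thm:frac} is due to B\'ar\'any and Matou\v{s}ek \cite{BM03}. For general $k$, Rolnick and Sober\'on \cite{RS17} proved a version with tuples whose size grows with $k$. Frankl, Jung and Tomon \cite{FJT24} showed that $(d+1)$-tuples suffice for volume, with a loss depending on $d$. The use of supersaturation and of cells of arrangements below follows \cite{BM03} and \cite{FJT24}.

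The first step in the proof of Theorem~\ref{thm:main} gives a better factor, at the price of slightly more sets.

\begin{proposition}[Doignon Theorem with Bounded Loss -- More Sets]\label{prop:many}
If any $d2^{d+1}$ members of a family of convex sets in $\R^d$ have at least $k$ common lattice points, then the whole family has at least $(150d^4)^{-d}k$.
\end{proposition}

Section~\ref{sec:prelim} collects the quoted results and develops our two tools, lowest ellipsoids and random sublattices. The four statements above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Doignon's Theorem and its variants}

An \emph{affine lattice} is a translate of a lattice of rank $d$ in $\R^d$. The following results are usually stated for $\Z^d$, and carry over by an affine map.

\begin{theorem}\label{thm:known}
Let $\Lambda$ be an affine lattice.
\begin{enumerate}[(a)]
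\item \textup{(\cite{Do73})} If a family of convex sets has no common point in $\Lambda$, then some $2^d$ or fewer of its members have none.
\item \textup{(\cite{DLOR17,DLRS17b})} If every colorful selection from $2^d$ families of closed convex sets has a common point in $\Lambda$, then so does one of the families.
\item \textup{(\cite{AGPSW17})} There is an $a_d\geq1$ such that, if a family of closed half-spaces has exactly $j<\infty$ common points in $\Lambda$, then some $a_d(j+1)^{(d-1)/(d+1)}$ or fewer of its members have exactly $j$.
\item \textup{(\cite{BM03})} For every $\alpha>0$ there is a $\beta>0$ such that, if at least $\alpha\binom{n}{d+1}$ of the $(d+1)$-tuples of $n\geq d+1$ convex sets have a common point in $\Lambda$, then at least $\beta n$ of the sets do.
\end{enumerate}
\end{theorem}

\begin{theorem}[Erd\H{o}s, Simonovits \cite{ES83}]\label{thm:ES}
For all $\alpha>0$, $r$ and $m$ there is a $\gamma>0$ such that, for large $n$, every $r$-uniform hypergraph with $n$ vertices and at least $\alpha\binom nr$ edges contains at least $\gamma n^{rm}$ complete $r$-partite hypergraphs with parts of size $m$.
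\end{theorem}

\subsection{Half-spaces and atoms}\label{sec:half}

In Theorem~\ref{thm:main}, Proposition~\ref{prop:many} and the upper bound of Theorem~\ref{thm:eps}, we may assume that each family consists of closed half-spaces and has bounded intersection. To see this, fix $\lceil k\rceil$ common lattice points for each selection that occurs in the hypothesis, and shrink every set to the convex hull of the fixed points that it contains. Then replace each of these polytopes by finitely many closed half-spaces whose intersection it is. The hypothesis survives both steps, and the intersection of a family does not grow.

Given $N\ge2$ closed half-spaces, call two points equivalent if they lie in exactly the same ones. The equivalence classes are convex, and we call them \emph{atoms}. There are at most $\sum_{i\le d}\binom Ni\le N^d$ atoms. Indeed, if we pick a point in each atom and enlarge the half-spaces slightly, then these points lie in distinct open cells of an arrangement of $N$ hyperplanes.

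\subsection{John's ellipsoid}

By John's Theorem \cite{Jo48}, if $\E$ is the largest volume ellipsoid in a convex body $M$ and $c$ is its center, then $M\subseteq c+d(\E-c)$. We combine this with a standard counting estimate.

\begin{lemma}\label{lem:count}
Let $L$ be an origin-symmetric convex body and $\lambda\ge1$. Every translate of $\lambda L$ contains at most $(5\lambda)^dG(L)$ lattice points.
\end{lemma}

\begin{proof}
Take a maximal family of non-overlapping translates of $L/4$ with centers in $\lambda L$. By comparing volumes, it has at most $(4\lambda+1)^d\le(5\lambda)^d$ members. By maximality, the translates of $L/2$ with the same centers cover $\lambda L$. The difference of two points in a translate of $L/2$ belongs to $L$, so any such translate contains at most $G(L)$ lattice points.
\end{proof}

The selection argument in the next proof is a variant of those in \cite{IN22,AAK23}.

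\begin{lemma}\label{lem:compare}
Let the convex body $M$ be the intersection of a family of closed half-spaces, and let $\E$ be its largest volume ellipsoid. Then some $2d$ or fewer of the half-spaces have at most $(10d^3)^dw(\E)$ common lattice points.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, it is enough to find $2d$ half-spaces whose intersection lies in the enlargement of $\E$ by the factor $2d^3$ about its center. This statement is affine invariant, so let $\E$ be the unit ball $\Ball$. The half-spaces are then of the form $\{x:\ip vx\le1\}$, where $v$ runs over a finite set $V\subset\Ball$. Since $M\subseteq d\Ball$, polarity gives $\frac1d\Ball\subseteq\conv V$.

Choose $v_1,\dots,v_d\in V$ maximizing $|\det(v_1,\dots,v_d)|$. By Cramer's rule, every $v\in V$ is a linear combination of them with coefficients in $[-1,1]$. The point $u=-d^{-2}\sum_iv_i$ lies in $\frac1d\Ball$. Following the ray through $u$ to the boundary of $\conv V$, we see that $u$ is in the convex hull of the origin and at most $d$ points of $V$. Select these points together with $v_1,\dots,v_d$.

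If $x$ lies in the selected half-spaces, then $\ip{v_i}{x}\le1$ for all $i$, and $\sum_i\ip{v_i}{x}\ge-d^2$. Therefore
\[
\frac{|x|}{d}\le\max_{v\in V}\ip vx\le\sum_{i=1}^d|\ip{v_i}{x}|\le 2d+d^2\le2d^2.\qedhere
\]
\end{proof}

\subsection{Lowest ellipsoids}

Let $K$ be a convex body. Call an ellipsoid \emph{rich} if its weight exceeds $(5d+5)^dG(K)$. Given a direction, we order the rich ellipsoids in $K$ by the height of their centers. We show that each lattice point is, in a suitable direction, no higher than the lowest of them.

\begin{lemma}\label{lem:lowest}
For every lattice point $x\in K$ there is a closed half-space $H_x$ containing $x$ such that $K\cap H_x$ contains no rich ellipsoid.
\end{lemma}

\begin{proof}
Let $D$ be the convex hull of the centers of the rich ellipsoids contained in $K$. We claim that $x\notin D$. Otherwise, by Carath\'eodory's Theorem, $x=\sum_{i=0}^d\lambda_ic_i$ is a convex combination of the centers $c_i$ of rich ellipsoids $\E_i\subseteq K$, and we may assume that $\lambda_0\ge\frac1{d+1}$. By convexity, $K$ contains $x+\frac1{d+1}(\E_0-c_0)$. As $x$ is a lattice point, Lemma~\ref{lem:count} gives
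\[
G(K)\ge G\Big(\frac{\E_0-c_0}{d+1}\Big)\ge\frac{w(\E_0)}{(5d+5)^d}>G(K),
\]
a contradiction.

Hence there is a vector $u\neq0$ with $\ip ux\le\ip uc$ for all $c\in D$. Put $H_x=\{y:\ip uy\le\ip ux\}$. An ellipsoid contained in $K\cap H_x$ has its center in the interior of $H_x$, thus outside $D$, and so it is not rich.
\end{proof}

We will also order points. Let $\preceq$ be the lexicographic order on $\R^d$ in which the last coordinate is compared first. For every $x$, the set $\{y:y\preceq x\}$ is convex.

\subsection{Random sublattices}

Let $p$ be a prime. Choose $a\in(\Z/p\Z)^d$ and $b\in\Z/p\Z$ uniformly and independently, and put
\[
\Lambda_p=\{x\in\Z^d:\ip ax\equiv b \pmod p\}.
\]
This set is either empty or an affine lattice, and it contains any given lattice point with probability $1/p$. Such random congruences are familiar from hashing \cite{VV86} and lattice sparsification \cite{DK16}.

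\begin{lemma}\label{lem:hash}
A convex set $Q$ with $G(Q)\ge1$ is disjoint from $\Lambda_p$ with probability at most $\max\{1/p,\ p/G(Q)\}$.
\end{lemma}

\begin{proof}
Suppose first that two distinct lattice points $x,y\in Q$ are congruent modulo $p$. Write $y-x=\ell v$ with $v\in\Z^d$ primitive and $\ell$ a positive integer. Then $p$ divides $\ell$, so $Q$ contains $x+jv$ for $0\le j<p$. One of these points is in $\Lambda_p$ unless $\ip av\equiv0$, which has probability $1/p$.

Otherwise, $G(Q)$ is finite, and the vectors $(x,-1)$ with $x\in Q\cap\Z^d$ are pairwise linearly independent modulo $p$. The events $x\in\Lambda_p$ are thus pairwise independent, and the variance of $|Q\cap\Lambda_p|$ is at most its mean $G(Q)/p$. Chebyshev's inequality gives the bound $p/G(Q)$.
\end{proof}

\begin{cor}\label{cor:sep}
Let $T,g\ge1$, and let $X$ be any set with $G(X)\le g$. Given a family of at most $T$ convex sets, each containing at least $8T^2g$ lattice points, there is an affine lattice $\Lambda\subseteq\Z^d$ that misses $X$ and meets every member of the family.
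\end{cor}

\begin{proof}
By Bertrand's postulate, there is a prime $p$ with $2Tg<p\le4Tg$. Then $\Lambda_p$ meets $X$ with probability less than $1/2$. By Lemma~\ref{lem:hash}, it misses a given member with probability at most $1/(2T)$. So some outcome misses $X$ and meets all members, and in particular it is not empty.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:many}}\label{sec:many}

By Section~\ref{sec:half}, it suffices to establish the following.

\emph{Let $\C$ be a family of closed half-spaces with bounded intersection $K$. Then some $d2^{d+1}$ or fewer members of $\C$ have at most $(150d^4)^dG(K)$ common lattice points.}

If $G(K)=0$, this is Doignon's Theorem, so let $G(K)\ge1$. Enlarging the half-spaces slightly does not add lattice points to $K$, and it is enough to treat the enlarged family. We may thus assume that all lattice points of $K$ are interior points.

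For each $x\in K\cap\Z^d$, take the half-space $H_x$ from Lemma~\ref{lem:lowest}. The members of $\C$ and the complements of the $H_x$ have no common lattice point. By Theorem~\ref{thm:known}(a), there are $\C_0\subseteq\C$ and $X\subseteq K\cap\Z^d$ with $|\C_0|+|X|\le2^d$ such that every lattice point common to the members of $\C_0$ lies in $H_x$ for some $x\in X$.

For $x\in X$, the set $K\cap H_x$ is a convex body, and its largest volume ellipsoid is not rich. Apply Lemma~\ref{lem:compare} to $\C\cup\{H_x\}$. We obtain a subfamily $\C_x\subseteq\C$ of size at most $2d$ with
\[
G\Big(H_x\cap\bigcap_{C\in\C_x}C\Big)\le(10d^3)^d(5d+5)^dG(K)\le(75d^4)^dG(K).
\]
The union of $\C_0$ and the $\C_x$, $x\in X$, has at most $2d\cdot2^d$ members. Each of its common lattice points is counted on the left-hand side for some $x\in X$. Summing over $X$ proves the statement.

\subsection{Proof of Theorem~\ref{thm:main}}

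We assume that the classes are as in Section~\ref{sec:half}. Let $g$ be the largest number of common lattice points of a class. It is finite, and $g\ge1$ by Theorem~\ref{thm:known}(b). By Section~\ref{sec:many}, each $\C_i$ has a subfamily $\C_i'$ with at most $d2^{d+1}$ members and at most $(150d^4)^dg$ common lattice points. Therefore, the set
\[
X=\bigcup_{i=1}^{2^d}\ \bigcap_{C\in\C_i'}C
\]
contains at most $g'=(300d^4)^dg$ lattice points. The half-spaces in all the $\C_i'$ together determine at most $T=(d2^{2d+1})^d$ atoms. Call an atom \emph{large} if it contains at least $8T^2g'$ lattice points.

Suppose that $k\ge8T^3g'$. The intersection of a colorful selection from the $\C_i'$ is a union of atoms and contains at least $k$ lattice points, so it contains a large atom. Corollary~\ref{cor:sep} provides an affine lattice $\Lambda$ that meets all large atoms and misses $X$. Then every colorful selection has a common point in $\Lambda$, but no $\C_i'$ has one. This contradicts Theorem~\ref{thm:known}(b). Consequently,
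\[
k<8T^3(300d^4)^dg=2^{6d^2+O(d\log d)}g,
\]
and Theorem~\ref{thm:main} follows.

\subsection{Proof of Theorem~\ref{thm:eps}}

We begin by showing that one half-space of a large family can be discarded at little cost.

\begin{lemma}\label{lem:drop}
There is a constant $b_d$ with the following property. If $h\ge4a_d$ closed half-spaces have $g<\infty$ common lattice points, then some $h-1$ of them have at most $\big(1+b_dh^{-(d+1)/(d-1)}\big)g$.
\end{lemma}

\begin{proof}
Let $K$ be the intersection of the half-spaces. Let $W_i$ be the set of points lying outside the $i$-th half-space and inside all the others. This set is convex. Suppose that $G(W_i)\ge t$ for all $i$, where $t$ is a positive integer. We have to show that $t\le b_dg\,h^{-(d+1)/(d-1)}$.

We claim that some affine lattice $\Lambda$ meets at least $h/2$ of the $W_i$ and satisfies $|K\cap\Lambda|\le32g/t$. If $t<32$, take $\Lambda=\Z^d$. Otherwise, choose a prime $p$ with $t/8<p\le t/4$. By Lemma~\ref{lem:hash}, $\Lambda_p$ misses each $W_i$ with probability at most $1/4$. By Markov's inequality, it misses at least half of them with probability at most $1/2$, and $|K\cap\Lambda_p|>3g/p$ holds with probability at most $1/3$. Any other outcome proves the claim.

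A subfamily whose common points in $\Lambda$ are just those of $K$ must contain the $i$-th half-space whenever $W_i$ meets $\Lambda$. Theorem~\ref{thm:known}(c) therefore yields
\[
\frac{32g}{t}+1\ge\Big(\frac{h}{2a_d}\Big)^{\frac{d+1}{d-1}}.
\]
The right-hand side is at least $2$, so $32g/t$ is at least half of it. Thus we may take $b_d=64(2a_d)^{(d+1)/(d-1)}$.
\end{proof}

\begin{cor}\label{cor:eps}
For $0<\eps\le1$ there is a positive integer $h(\eps)=O_d(\eps^{-(d-1)/2})$ such that the following hold.
\begin{enumerate}[(a)]
\item If a family of closed half-spaces has $g<\infty$ common lattice points, then some $h(\eps)$ or fewer of its members have at most $(1+\eps)g$.
\item If any $h(\eps)$ members of a family of convex sets have at least $k$ common lattice points, then the whole family has at least $(1-\eps)k$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:drop} repeatedly, until $h\ge4a_d$ half-spaces remain. The number of common lattice points is multiplied by at most
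\[
\prod_{j>h}\Big(1+b_dj^{-\frac{d+1}{d-1}}\Big)\le\exp\Big(\frac{d-1}{2}\,b_d\,h^{-\frac2{d-1}}\Big).
\]
This is at most $1+\eps$ for a suitable $h=O_d(\eps^{-(d-1)/2})$, which gives (a). Part (b) follows from (a) by Section~\ref{sec:half}.
\end{proof}

The upper bound in Theorem~\ref{thm:eps} follows from Corollary~\ref{cor:eps}(b) and from Theorem~\ref{thm:known}(c), applied with $j\le k-1$.

For the lower bound, let $r$ be the largest integer such that $r\geq0$, $dr^{d+1}\le k$ and $4d\eps r^2<1$. Then $r+1\ge\min\{(k/d)^{1/(d+1)},(4d\eps)^{-1/2}\}$, so it suffices to show that $h(d,k,\eps)>\lfloor r^{d-1}/2\rfloor$ when $r\ge2$. Put $N=r^{d-1}$ and $t=\lfloor k/(dr^{d+1})\rfloor\ge1$, and consider the convex set
\[
P=\big\{(y,z)\in[1,r]^{d-1}\times\R: z\ge t|y|^2\big\}.
\]
Let $A$ consist of the first $k+\lfloor N/2\rfloor t$ lattice points of $P$ in the order $\preceq$. Then $\Z^d\cap\conv A=A$. At most $Ndtr^2\le k$ lattice points of $P$ satisfy $z<dtr^2$, so all of these belong to $A$. For $v\in\{1,\dots,r\}^{d-1}$, define
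\[
C_v=\big\{(y,z)\in\conv A: z\ge t\big(2\ip vy-|v|^2+1\big)\big\}.
\]
The right-hand side of the inequality equals $t(|y|^2-|y-v|^2+1)$. Hence $C_v$ contains all points of $A$ except the $t$ points $(v,z)$ with $t|v|^2\le z<t|v|^2+t$. These do belong to $A$, since $t|v|^2+t\le dtr^2$.

It follows that any $\lfloor N/2\rfloor$ of the $C_v$ have at least $k$ common lattice points. On the other hand, $t\ge k/(2dr^{d+1})$, so the whole family has at most
\[
k-\frac{Nt}{2}\le k-\frac{k}{4dr^2}<(1-\eps)k.
\]
This finishes the proof of Theorem~\ref{thm:eps}.

\subsection{Proof of Theorem~\ref{thm:frac}}

We first deal with large tuples. The next proof is the extremal choice of \cite{DFN21}, in the fractional form given in \cite{FJT24}, with the $k$ lowest lattice points in place of the lowest ellipsoid.

\begin{lemma}\label{lem:large}
For every $\eps\in(0,1)$ there is an $s=s(\eps)$, depending only on $d$ and $\eps$, with the following property. If at least $\alpha\binom ns$ of the $s$-tuples of $n\ge s$ convex sets have at least $k$ common lattice points, then at least $\alpha(n-s+1)/s$ of the sets have at least $(1-\eps)k$.
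\end{lemma}

\begin{proof}
We may assume that $k$ is an integer and, by intersecting with a large cube, that the sets are bounded. Put $\delta=\eps/(2h(\eps/2))$ and $s=h(\delta)+1$.

If a subfamily has at least $k$ common lattice points, call the $k$-th of them in the order $\preceq$ its \emph{level}. To each $s$-tuple with at least $k$ common lattice points, assign one of its $(s-1)$-element subfamilies of highest level. Some subfamily $\mathcal J$ is assigned to at least $\alpha\binom ns/\binom n{s-1}=\alpha(n-s+1)/s$ tuples $\mathcal J\cup\{C\}$. Let $x$ be the level of $\mathcal J$, and put
\[
H=\{y:y\preceq x\},\qquad M=H\cap\bigcap_{J\in\mathcal J}J.
\]
Then $G(M)=k$.

Consider one of these sets $C$. Since the level of $\mathcal J$ is highest, any $s-1$ members of $\mathcal J\cup\{C\}$ have at least $k$ common lattice points in $H$. By Corollary~\ref{cor:eps}(b), $G(M\cap C)\ge(1-\delta)k$. So each of the sets $M\cap C$ misses at most $\delta k$ lattice points of $M$, and any $h(\eps/2)$ of them have at least $(1-\eps/2)k$ in common. By Corollary~\ref{cor:eps}(b) again, all of them have at least $(1-\eps/2)^2k\ge(1-\eps)k$.
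\end{proof}

Let $\mathrm F(\lambda)$ denote the statement of Theorem~\ref{thm:frac}, for all $\alpha$ and $k$, with $\lambda k$ in place of $(1-\eps)k$. A \emph{$k$-system of size $m$} consists of $d+1$ classes of $m$ convex sets each, such that every colorful selection has at least $k$ common lattice points. Note that the colorful selections make up at least a $(d+1)^{-(d+1)}$ fraction of all $(d+1)$-tuples of a system.

\begin{lemma}\label{lem:transfer}
Let $\eps,\lambda\in(0,1)$. Suppose that there is an $m$ such that, for every $k$, every $k$-system of size $m$ contains $s(\eps)$ sets with at least $\lambda k$ common lattice points. Then $\mathrm F((1-\eps)\lambda)$ holds.
\end{lemma}

\begin{proof}
We may assume that $n$ is large in terms of $d,\alpha,\eps$ and $m$, since otherwise a single set will do. Write $s=s(\eps)$. By Theorem~\ref{thm:ES}, the family contains at least $\gamma n^{(d+1)m}$ $k$-systems of size $m$. A given $s$-tuple lies in $O_{d,m}(n^{(d+1)m-s})$ of them. Hence a fraction of the $s$-tuples that is bounded below independently of $n$ and $k$ has at least $\lambda k$ common lattice points, and Lemma~\ref{lem:large} applies.
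\end{proof}

\begin{lemma}\label{lem:const}
There is a $\lambda_0=\lambda_0(d)>0$ such that $\mathrm F(\lambda_0)$ holds.
\end{lemma}

\begin{proof}
Let $s=s(1/2)$. By Theorem~\ref{thm:known}(d), there is an $m=m(d)$ such that, whenever all colorful selections from $d+1$ classes of size $m$ have a common point in an affine lattice, some $s$ of the sets do too. Put $T=2^{(d+1)m}$.

Take a $k$-system of size $m$, and let $g\ge1$ be the largest number of common lattice points of $s$ of its sets. We claim that $g\ge k/(8T^3)$. If not, let $X$ be the union of the intersections of all $s$-tuples, so that $G(X)\le Tg$. By Corollary~\ref{cor:sep}, some affine lattice misses $X$ and meets the intersection of every colorful selection, contrary to the choice of $m$. Now Lemma~\ref{lem:transfer} gives $\mathrm F(1/(16T^3))$.
\end{proof}

It remains to improve the factor $\lambda_0$. The \emph{kernels} of a system are the intersections $Z_1,\dots,Z_{d+1}$ of its classes. They can only grow when we pass to a subsystem.

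\begin{lemma}\label{lem:increment}
For every $\eps\in(0,1)$ there is an $\eta=\eta(d,\eps)>0$, and for every $m$ there is an $m'=m'(d,\eps,m)\geq m$, such that the following holds. If all kernels of a $k$-system of size $m'$ contain fewer than $(1-\eps)k$ lattice points, then in some subsystem of size $m$ the sum $\sum_iG(Z_i)$ is larger by at least $\eta k$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:eps}(a) to half-spaces defining the polytope $\conv(Z_i\cap\Z^d)$. We obtain an intersection $P_i$ of at most $h(\eps/2)$ closed half-spaces with
\[
Z_i\cap\Z^d\subseteq P_i\qquad\text{and}\qquad G(P_i)\le(1-\eps/2)k.
\]
All these half-spaces together determine at most $T=2^{(d+1)h(\eps/2)}$ atoms. Each atom is either contained in $P_i$ or disjoint from it. Put $\delta=\eps/(2T)$.

Every colorful selection has at least $\eps k/2$ common lattice points outside $P_1$, hence at least $\delta k$ in a single atom disjoint from $P_1$. One atom $Q$ serves for at least a $1/T$ fraction of the selections. By Theorem~\ref{thm:ES}, we may pass to a subsystem of size $m''$ in which $Q$ serves for all of them, where $m''$ is as large as we please if $m'$ is large. We will find $m$ members of one class, say the $i$-th, with at least $\eta k$ common lattice points outside $P_i$, where $\eta=\lambda_0\delta^{d+1}/2$. Keeping these, and any $m$ members of each other class, proves the lemma.

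Suppose first that $Q$ is disjoint from all the $P_i$. Apply $\mathrm F(\lambda_0)$ to the intersections of $Q$ with the $(d+1)m''$ sets. If $m''$ is large, we get $(d+1)m$ sets with at least $\lambda_0\delta k$ common lattice points in $Q$, and $m$ of them belong to the same class.

Otherwise, $Q$ lies in some $P_j$, so $G(Q)\le k$. Each member of the first class contains at least $\delta k$ lattice points of $Q$. Let $\mu(x)$ be the fraction of these members that contain $x$. Choose $d+1$ of them independently and uniformly, and let $Y\le k$ be the number of their common lattice points in $Q$. By H\"older's inequality,
\[
\mathbb E\,Y=\sum_{x\in Q\cap\Z^d}\mu(x)^{d+1}\ge\frac{(\delta k)^{d+1}}{G(Q)^d}\ge\delta^{d+1}k.
\]
Hence $Y\ge\delta^{d+1}k/2$ with probability at least $\delta^{d+1}/2$. For large $m''$, a member is chosen twice with probability at most $\delta^{d+1}/4$. So at least a $\delta^{d+1}/4$ fraction of the $(d+1)$-tuples of the first class have at least $\delta^{d+1}k/2$ common lattice points in $Q$. If $m''$ is large, $\mathrm F(\lambda_0)$ gives $m$ members of this class with at least $\eta k$ common lattice points in $Q$, and $Q$ is disjoint from $P_1$.
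\end{proof}

Finally, fix $\eps\in(0,1)$, and let $\ell=\lceil(d+1)/\eta\rceil$. Define $m_0=s(\eps)$ and $m_{j+1}=m'(d,\eps,m_j)$. Starting from a $k$-system of size $m_\ell$, apply Lemma~\ref{lem:increment} as long as all kernels contain fewer than $(1-\eps)k$ lattice points. After $\ell$ steps, we would have $\sum_iG(Z_i)\ge(d+1)k$. Thus we reach a subsystem of size at least $s(\eps)$ in which some kernel contains at least $(1-\eps)k$ lattice points. By Lemma~\ref{lem:transfer}, $\mathrm F((1-\eps)^2)$ holds. As $\eps$ was arbitrary, this proves Theorem~\ref{thm:frac}.

\end{document}
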